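# Sharing Equality is Not Elementary for Sharing Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** To decide whether two λ-terms are convertible, one evaluates them with some form of sharing and then tests whether the shared results unfold to the same term. For the sharing of subterms, Condoluci, Accattoli, and Sacerdoti Coen showed that this *sharing equality* test takes linear time. They left open whether it is even polynomial for the sharing graphs of Lamping's optimal reduction.

This paper shows that it is not elementary. The lower bound holds for graphs that are in normal form, that represent Church numerals, and that Lamping's algorithm produces in polynomial time, bookkeeping included. When the two runs of the algorithm are part of the input, the problem is complete, under polynomial-time reductions, for time bounded by a tower of exponentials of polynomial height. The number of interactions is therefore not a reasonable cost model for conversion, however the results are represented.

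The main tool is a transformation, called *insulation*, that stores the computation of any simply typed program in a normal sharing graph of polynomial size. It also yields terms on which Lamping's algorithm is non-elementarily faster than every sequence of β-steps.

## 1 Introduction

### The Problem and Its Origin

**Evaluation and conversion.** Normal forms can be too large to write down, so evaluators return them in shared form. A compact result is useful only if it can be inspected, and the basic inspection is the test for equality. This is why Accattoli and Dal Lago's proof that leftmost-outermost evaluation is reasonable has two halves: a polynomial implementation, and a polynomial equality test for its results [1]. Condoluci, Accattoli, and Sacerdoti Coen made the second half linear for terms shared as DAGs [8]. With that form of sharing, comparing two results costs no more than computing them.

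**A deeper form of sharing.** Lamping's algorithm [14] implements Lévy's optimal reduction by local rewriting steps, called *interactions*, on *sharing graphs*. These graphs share contexts as well as subterms. Only some interactions are β-steps, and Asperti and Mairson proved that counting those alone misses a non-elementary amount of work [5]. The natural alternative is to count every interaction, which measures the running time of the algorithm up to a polynomial.

Whether this count also measures the cost of conversion depends on sharing equality for sharing graphs. The introduction of [8] points to this problem and records that it is not known to be polynomial.

**The answer.** Let $\mathrm{tow}(0)=1$ and $\mathrm{tow}(k+1)=2^{\mathrm{tow}(k)}$. We prove the following.

- *Equality is not elementary.* For some $\varepsilon>0$, normal sharing graphs of size $n$ cannot be compared in time $\mathrm{tow}(\lfloor n^\varepsilon\rfloor)$. This remains true when the runs that produced the graphs are supplied and counted in $n$. In that case time $\mathrm{tow}(O(n))$ suffices (Theorem 6.1 and Corollary 6.2).
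- *Optimal evaluation can be non-elementarily faster.* In time polynomial in $k$, Lamping's algorithm can normalize a term whose normal form has size at least $\mathrm{tow}(k)$ (Theorem 6.3).
- *Exponential compression is already enough for hardness.* Equality is PSPACE-hard even if the represented terms have only exponential size, as they do for DAGs (Theorem 6.4).

### Storing a Computation in a Normal Form

**Where the work goes.** Duplication in a sharing graph is carried out by nodes called *fans*. Asperti and Mairson observed that, if all variables of a simply typed term are η-expanded, fans move down to edges of base type and few β-steps are needed. The expensive part of the computation happens afterwards, when the fans meet each other on those edges.

**Insulation.** We prevent most of these meetings. We add an outermost abstraction $\lambda s$ and insert an application of $s$ at every base-type position of every η-expansion. Nothing is ever substituted for $s$, so no fan can pass such an application. The graph splits into small regions that normalize separately, and the algorithm halts in polynomial time.

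The result is a genuine normal form, and it represents a Church numeral. Reading the numeral back amounts to running the original program. By changing one variable of the program, we obtain two numerals that are equal exactly when the program accepts.

**Previous work.** Statman proved that conversion of simply typed terms is not elementary [20]; see also Mairson [16]. It is complete for Schmitz's class TOWER [17, 18]. These bounds are in terms of the size of the input terms and say nothing about comparing results that have already been computed.

The closest work is that of Asperti and Mairson [5], from which we take the use of η-expansion. Asperti, Coppola, and Martini showed that the non-elementary cost persists without bookkeeping [3]. In both papers the results are Booleans and the runs are long. Here the runs are short and the difficulty lies in the results. Lawall and Mairson had already observed that small sharing graphs can represent very large terms [15], and Asperti discusses the resulting problem for convertibility [2]. We know of no earlier lower bound for comparing normal sharing graphs.

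**Contributions: a bound on interactions and a reduction.** The first part of the paper proves that insulated terms normalize in polynomially many interactions. The second part compiles Turing machines into insulated terms in polynomial time. Three points deserve attention.

- *Every interaction is counted.* The bound covers duplication, bookkeeping, and work on garbage, in every order of reduction.
- *The representation cannot be repaired.* The lower bound concerns the convertibility of the input terms. Any evaluator whose cost is elementary in the size of the term and in Lamping's number of interactions must return results that have no elementary equality test.
- *The tower has polynomial height.* Insulation costs a polynomial in the size of the types, and the usual encodings have exponentially large types. We show how to narrow all types to polynomial size. This is what makes the lower and upper bounds match.

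## 2 Related Problems and Technical Choices

**Related problems.**

- *Cyclic sharing.* For terms with `letrec`, Grabmayer and Rochel reduce equality of unfoldings to equivalence of finite automata [11]. That problem is polynomial, so cycles alone do not explain our result.
- *Tree grammars.* Straight-line tree grammars share first-order contexts. Their equality is polynomial in the linear case and in PSPACE in general [7].
- *Light logics.* For terms typed in light logics, there are upper bounds on the cost of sharing reduction [6] and on its overhead [12]. These concern evaluation rather than the comparison of results.

**Technical choices.** We use the presentation of Lamping's algorithm in Asperti and Guerrini's book [4], without the optional rules for garbage collection. Its correctness is the only substantial result on sharing graphs that we import. Our bound on interactions never looks at the levels of nodes. It therefore also applies to the abstract algorithm, in which an oracle decides how two fans interact.

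Our upper bound for equality depends on the runs that produced the graphs. We do not prove an upper bound in terms of the two graphs alone. The lower bound holds in both settings.

## 3 Preliminaries

**Terms and types.** Terms are taken up to renaming of bound variables. The size $|t|$ is the number of nodes in the syntax tree of $t$. The numeral $\underline N$ is $\lambda s.\lambda z.\,s^Nz$.

Simple types are built from one base type $o$. An *atom* of a type is an occurrence of $o$ in it. The type $A_1\to\cdots\to A_m\to o$ has *arity* $m$. Its *order* is $0$ if $m=0$, and otherwise one more than the largest order of the $A_i$.

A *typed* term carries type annotations. Its *width* $\mathrm{wd}(t)$ is the largest number of atoms in the type of a subterm. A *typable* term carries no annotations, and may need types exponentially larger than itself.

**Definition 3.1 (Programs).** Fix variables $f:o\to o$ and $a,b:o$. A *program* is a typed or typable term of type $o$ whose free variables are among $f,a,b$. Its normal form, which is $f^kc$ for some $k\ge0$ and $c\in\{a,b\}$, is its *value*.

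**Sharing graphs.** A sharing graph consists of nodes whose ports are joined in pairs by edges. Each node has one *principal* port and up to two *auxiliary* ports.

- An *abstraction* has its principal port towards its context. Its auxiliary ports are the *variable* and the *body*.
- An *application* has its principal port towards the function. Its auxiliary ports are the *argument* and the *result*.
- The *control nodes* are fans, with two auxiliary ports, and brackets and croissants, with one.
- The *root* and the *erasers* have no auxiliary ports and never interact.

Abstractions, applications, and control nodes carry a natural number, their *level*.

**Translation.** The graph $[t]$ of a closed term starts from its syntax tree, attached to the root. A node lying inside $n$ arguments has level $n$. Each variable occurrence becomes a croissant, from which a wire runs to the variable port of its binder. When the wire leaves the argument of an application of level $n$, it passes through a bracket of level $n$. If the variable also occurs in the function of that application, the two wires merge in a fan of level $n$. Unused variable ports receive an eraser.

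Thus each binder is joined to its occurrences by a tree of control nodes, its *variable tree*. All principal ports in that tree point towards the binder. The graph $[t]$ has $O(|t|^2)$ nodes.

**Interactions.** A rule applies to two nodes $\mu,\nu$ joined by their principal ports.

- *Annihilation.* The nodes have the same level, and they are either control nodes of the same kind or an abstraction and an application. They are removed, and corresponding auxiliary ports are connected. The second case is the *β-rule*: it connects variable with argument and body with result.
- *Commutation.* The node $\mu$ is a control node of lower level than $\nu$. Each auxiliary port $i$ of $\mu$ is replaced by the principal port of a copy $\nu_i$ of $\nu$. Each auxiliary port $j$ of $\nu$ is replaced by the principal port of a copy $\mu_j$ of $\mu$. Auxiliary port $j$ of $\nu_i$ is joined to auxiliary port $i$ of $\mu_j$. The copies of $\nu$ have their level changed by $0$, $+1$, or $-1$, according as $\mu$ is a fan, a bracket, or a croissant.

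A graph is *reachable* if it is a reduct of some $[t]$, and *normal* if no rule applies to it.

**Theorem 3.2 (Correctness of Lamping's algorithm [14, 10, 4]).** *There is a read-back function $G\mapsto G{\downarrow}$ from reachable graphs to terms such that:*

1. *$[t]{\downarrow}=t$.*
2. *If $G\to G'$ by the β-rule, then $G'{\downarrow}$ results from the complete development of a set of redexes of $G{\downarrow}$. The other rules preserve the read-back.*
3. *If $G$ is normal, then $G{\downarrow}$ is β-normal.*

**Definition 3.3 (Sharing equality).** A *run* is a closed term $t$ together with a reduction from $[t]$ to a normal graph, with all graphs written out. The problem $\mathsf{SGE}$ takes two runs, ending in $G$ and $H$, and asks whether $G{\downarrow}=H{\downarrow}$.

By Theorem 3.2, this is the same as asking whether the two initial terms are β-convertible.

## 4 The Theory of Insulation

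**Pads.** Fix a new variable $s:o\to o$. A pad is an η-expansion with an application of $s$ at every atom.

**Definition 4.1 (Pads).** For a term $N$ of type $A$, the *pad* $\langle N\rangle_A$ with *core* $N$ is defined by
$$\langle N\rangle_o=s\,N,\qquad \langle N\rangle_{A\to B}=\lambda y^A.\,\big\langle N\,\langle y\rangle_A\big\rangle_B\quad(y\text{ fresh}).$$

*Example.* We have $\langle N\rangle_{o\to o}=\lambda y.\,s\,(N\,(s\,y))$. A fan that starts copying this term duplicates the abstraction and splits in two. One half stops above the outer application of $s$, and the other cannot pass the inner one. Neither reaches $N$.

**Definition 4.2 (Insulated terms).** A closed typed term $\lambda s.R$ is *insulated* if $s$ occurs only as the function of an application, and every occurrence of every other variable is the core of a pad.

**Definition 4.3 (Insulating a program).** Let $W$ be a typed program. Obtain $W^\circ$ by replacing each variable occurrence $x^A$ of $W$ with $\langle x\rangle_A$. For $e\in\{0,1\}$, put
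$$t_e(W)=\lambda s.\lambda z.\;W^\circ\{f:=s,\ a:=z,\ b:=s^ez\}.$$

**Proposition 4.4 (Values).** *The terms $t_0(W)$ and $t_1(W)$ are insulated, of size $O(|W|\,\mathrm{wd}(W))$ and width $O(\mathrm{wd}(W))$. If $W$ has value $f^kc$, there is $N\ge k$ such that*
$$t_0(W)=_\beta\underline N,\qquad t_1(W)=_\beta\begin{cases}\underline N&\text{if }c=a,\\ \underline{N+1}&\text{if }c=b.\end{cases}$$

**Typed graphs and inert nodes.** For the rest of the section, fix an insulated term $t$. Each edge of $[t]$ has a type. All ports of a control node have the same type. At an abstraction or application, the principal port has a type $A\to B$, the variable or argument port has type $A$, and the body or result port has type $B$. Both kinds of interaction preserve these conditions. At every node, an atom of an auxiliary port can thus be identified with an atom of the principal port.

Call the following nodes *inert*: the root, the erasers, the abstraction $\lambda s$, the nodes of its variable tree, and the applications whose function is $s$.

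**Lemma 4.5 (Inertia).** *No inert node interacts in any reduction from $[t]$.*

**Paths.** We bound the interactions by a weight on paths. Paths of this kind come from the geometry of interaction [9], and path-based weights are used for sharing graphs in [6]. Our paths ignore levels, may take either branch of a fan, and stop at inert nodes.

**Definition 4.6 (Paths).** Let $G$ be a reduct of $[t]$. A *link* is an edge with a direction and an atom of its type. A *passage* is a pair of links such that:

- the first enters a non-inert node and the second leaves it;
- one uses the principal port and the other an auxiliary port;
- their atoms agree under the identification above.

A *path* is a nonempty sequence of links in which consecutive links form passages. The graph is *acyclic* if no path repeats a link.

The reverse of a path is a path. A path entering a non-inert node can always be continued, and the continuation is unique unless it enters a fan by the principal port. In an acyclic graph, every path therefore extends to a *maximal* one, which begins and ends at inert nodes.

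**Definition 4.7 (Weight).** Mark a passage with $\triangleright$ if it leaves by the principal port, and with $\triangleleft$ if it enters by it. An *inversion* of a path is a pair consisting of a $\triangleright$ and a later $\triangleleft$. The *weight* $w(G)$ of an acyclic graph is the total number of inversions of its maximal paths.

An inversion is a pair of nodes that face each other and might eventually meet. Each interaction uses up at least one.

**Proposition 4.8 (The weight decreases).** *If $G$ is an acyclic reduct of $[t]$ and $G\to G'$, then $G'$ is acyclic and $w(G')<w(G)$.*

Pads make the initial weight small. A path branches only while going from a binder to an occurrence, and it then ends inside the pad of that occurrence.

**Proposition 4.9 (The initial weight).** *The graph $[t]$ is acyclic, and $w([t])=O(|t|^7\,\mathrm{wd}(t)^3)$.*

An interaction adds at most two nodes and raises the largest level by at most one. The two propositions thus give the main result of the first part.

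**Theorem 4.10 (Insulation).** *If $t$ is insulated, every reduction from $[t]$ has $O(|t|^7\,\mathrm{wd}(t)^3)$ interactions. A run from $t$ can be computed in time polynomial in $|t|$ and $\mathrm{wd}(t)$.*

The proofs for this section are in Appendix A.

## 5 From Machines to Narrow Programs

It remains to supply hard typed programs of polynomial size and width. Let
$$\mathsf{PTOW}=\bigcup_{c\ge1}\mathsf{DTIME}\big(\mathrm{tow}(n^c)\big).$$
We proceed in two phases, the first of which ignores the width.

**Simulating machines.** The following statement is known in substance from the proofs of Statman's theorem [20, 16]. Since we need this exact form, Appendix B gives a proof, using higher-order counters in the style of Jones [13].

**Proposition 5.1 (Machines as programs).** *For every $L\in\mathsf{PTOW}$, one can compute in polynomial time from a word $x$ a typable program $M_x$, whose value is $a$ if $x\in L$ and $b$ otherwise.*

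**Narrowing the types.** The types of $M_x$ are large because passing from $A$ to $A\to A$ doubles their size. To avoid the doubling, we pass all the arguments of a function as one table, indexed by selectors. For a parameter $n$, put
$$S=\underbrace{o\to\cdots\to o}_{n}\to o,\qquad T_0=o,\qquad U_j=T_j\to o,\qquad T_{j+1}=S\to U_j.$$
An element of $T_{j+1}$ is a table of $n$ elements of $U_j$, and its $i$-th entry is read by applying it to the $i$-th projection. The type $U_j$ has only $O(n(j+1))$ atoms. Yet it can represent every type of order at most $j$ in which all arities are at most $n$.

We give all subterms of a program the single type $U_n$, and move between adjacent $U_j$ by coercions modelled on those of Scott's inverse limit construction [19].

**Proposition 5.2 (Narrowing).** *From a typable program $M$ one can compute in polynomial time a typed program with the same value, of size $O(|M|^3)$ and width $O(|M|^2)$.*

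The proof is in Appendix C.

## 6 The Complexity of Sharing Equality

Composing the two phases with insulation gives the main result. The proofs for this section are in Appendix D.

**Theorem 6.1 (Sharing equality).** *$\mathsf{SGE}$ is $\mathsf{PTOW}$-complete under polynomial-time many-one reductions, and hence TOWER-complete under elementary reductions. Hardness holds for runs from simply typed terms whose normal forms are numerals $\underline N$ and $\underline{N'}$ with $N'\in\{N,N+1\}$.*

**Corollary 6.2 (Unconditional lower bounds).** *There is $\varepsilon>0$ such that neither of the following can be decided in time $O(\mathrm{tow}(\lfloor n^\varepsilon\rfloor))$:*

1. *equality of the read-backs of two reachable normal graphs of total size $n$;*
2. *β-convertibility of two terms that Lamping's algorithm normalizes, where $n$ is the sum of their sizes and of the numbers of interactions.*

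**Speed-up.** The same construction determines, up to a polynomial in the height of the tower, how large a term a short run can produce.

**Theorem 6.3 (Succinctness).** *A graph reached from $[t]$ in $n$ interactions represents a term of size at most $\mathrm{tow}(|t|+n)$. Conversely, there are simply typed terms $u_k$, for $k\ge2$, of size $k^{O(1)}$ such that:*

1. *Lamping's algorithm normalizes $u_k$ in $k^{O(1)}$ interactions;*
2. *the normal form of $u_k$ is a numeral $\underline N$ with $N\ge\mathrm{tow}(k)$;*
3. *every β-reduction from $u_k$ to normal form has at least $\mathrm{tow}(k-2)-\log_2\log_2|u_k|$ steps.*

**Exponential compression.** One might hope that equality is hard only because the represented terms are so large. It is already hard at the compression rate of DAGs.

**Theorem 6.4 (Hardness at exponential size).** *From a closed quantified Boolean formula $\varphi$ with $q$ quantifiers one can compute in polynomial time two runs, whose results represent numerals of size $O(2^q|\varphi|)$ that are equal if and only if $\varphi$ is true. Consequently:*

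1. *$\mathsf{SGE}$ is PSPACE-hard on inputs whose read-backs have at most exponential size.*
2. *Under the Strong Exponential Time Hypothesis, there is no $\varepsilon>0$ for which reachable normal graphs of size $n$, with read-backs of size $N$, can be compared in time $N^{1-\varepsilon}n^{O(1)}$.*

## 7 Conclusions

With DAGs, the cost of conversion is the cost of evaluation. With sharing graphs, a tower of exponentials can separate the two. Lamping's algorithm may reach a normal form while leaving almost all of the computation to whoever inspects the result. A cost model for optimal reduction that is meant to cover conversion must therefore charge for more than interactions.

One question remains. A small normal graph may be the end of a very long run, and our upper bound depends on that run. We do not know whether the size of a reachable graph alone bounds the size of its read-back by a tower.

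## A Insulation

### A.1 Values

**Proof of Proposition 4.4.** By induction on $A$, if $A$ has $m$ atoms then $|\langle N\rangle_A|=|N|+5m-3$. The new subterms have types that are subexpressions of $A$, or $o\to o$. This gives the bounds on size and width.

In $W^\circ$, every occurrence of a variable other than $s$ is the core of a pad. This includes the variables introduced by the pads. The substitution turns $\langle f\rangle_{o\to o}$ into $\lambda y.\,s(s(s\,y))$, turns $\langle a\rangle_o$ into $s\,z$, and turns $\langle b\rangle_o$ into $s\,z$ or $s(s\,z)$. Hence $t_e(W)$ is insulated.

The term $W^\circ$ has type $o$ and free variables among $s,f,a,b$. Its normal form is therefore $g_1(\cdots(g_N\,c'))$, with each $g_i\in\{s,f\}$ and $c'\in\{a,b\}$. Substituting the identity for $s$ makes every pad βη-equal to its core, and so makes $W^\circ$ βη-equal to $W$. Thus $c'=c$, and exactly $k$ of the $g_i$ are $f$. Applying the substitution of Definition 4.3 to this normal form gives the stated numerals. ∎

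### A.2 Interactions

**Proof of Lemma 4.5.** The root and the erasers have no rules. The principal port of $\lambda s$ is joined to the root. The principal port of each remaining inert node is joined to an auxiliary port of an inert node. None of these edges is a redex. An interaction changes only edges incident to the two interacting nodes, so by induction these edges persist in every reduct. ∎

**Proof of Proposition 4.8.** Let $\mu,\nu$ be the interacting nodes, which are not inert. The graphs $G$ and $G'$ arise by inserting the two sides of the rule into the same surrounding graph. The boundary consists of the auxiliary ports of $\mu$ and $\nu$.

A *crossing* of a side is a path inside it from one boundary point to another. Every path inside either side extends to a crossing. Each crossing of the left side goes from an auxiliary port of one node to an auxiliary port of the other, and has marks $\triangleright\triangleleft$. On the right side there are two cases.

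- *Annihilation.* A crossing follows one of the new wires and has no marks. The wire joins corresponding auxiliary ports. So the left side has a crossing with the same endpoints and the same atoms there.
- *Commutation.* Up to reversal, a crossing enters some $\nu_i$ by its principal port and leaves some $\mu_j$ by its principal port. Its marks are $\triangleleft\triangleright$. Control nodes preserve atoms, so the crossing exists exactly when its initial atom belongs to auxiliary port $j$ of $\nu$. This is also the condition for the crossing from $i$ to $j$ on the left side.

In both cases, crossings of the right side correspond injectively to crossings of the left side with the same endpoints and atoms. Replacing each crossing by the corresponding one *lifts* closed paths and maximal paths from $G'$ to $G$.

A path of $G'$ that repeats a link contains a closed path, which would lift to a closed path of $G$. A wire closed on itself by an annihilation would lift in the same way. So neither exists, and $G'$ is acyclic.

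Lifting is an injection from the maximal paths of $G'$ to those of $G$, since it preserves their inert endpoints. The marks of a path are obtained from those of its lift by deleting or reversing one factor $\triangleright\triangleleft$ for each crossing. Each such operation lowers the number of inversions by at least one. Hence no path has more inversions than its lift.

Finally, choose a link on the edge between $\mu$ and $\nu$ and extend it to a maximal path of $G$. This path crosses the redex, so it has an inversion. Either it is not a lift, or it is the lift of a path with strictly fewer inversions. In both cases $w(G')<w(G)$. ∎

### A.3 The Initial Graph

The *edge above* a subterm occurrence is the edge joining it to its parent. For a variable occurrence, this edge joins the parent to the variable tree.

**Lemma A.1 (Pads stop paths).** *Consider a pad $\langle N\rangle_A$ in $t$, and a link of $[t]$ going either (i) down the edge above the pad, or (ii) up the edge above its core. The forward continuation of this link is unique and ends at an inert node.*

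*Proof.* By induction on the type. At type $o$, both links enter the inert application $s\,N$. At type $A\to B$, the pad is $\lambda y.\langle N\langle y\rangle_A\rangle_B$, and the atom of the link lies in $A$ or in $B$.

(i) The link enters $\lambda y$ by its principal port. An atom of $B$ continues down to the body, which is case (i) for $B$. An atom of $A$ continues into the variable tree of $y$. That tree has no fans, because $y$ occurs once. The path thus goes up the edge above $y$, which is case (ii) for $A$.

(ii) The link enters the application $N\langle y\rangle_A$ by its principal port. If that node is inert, we are done. Otherwise an atom of $B$ continues upwards, which is case (ii) for $B$. An atom of $A$ continues down to the argument, which is case (i) for $A$. ∎

**Proof of Proposition 4.9.** All principal ports of a variable tree point to the binder. A path through such a tree therefore goes from an occurrence to the binder, or from the binder to an occurrence. No path goes through the tree of $s$, which is inert.

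Suppose that there is a closed path. It never leaves a node by the port through which it entered, so it cannot stay within the syntax tree. It thus goes through the variable tree of a variable other than $s$. After reversing it if necessary, it goes from the binder to an occurrence, and then up the edge above that occurrence. The occurrence is the core of a pad, so Lemma A.1 says that the path stops. This contradiction proves acyclicity.

Now follow a maximal path from its first link. It makes no choice before it first enters a variable tree from the binder. Its route in that tree is determined by the occurrence it reaches. After that it makes no choice, by Lemma A.1. So each link starts at most $|t|$ maximal paths.

Let $K=O(|t|^2\,\mathrm{wd}(t))$ be the number of links. There are at most $K|t|$ maximal paths. Each has at most $K$ links, and so at most $K^2$ inversions. Hence $w([t])\le K^3|t|$. ∎

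## B Simulating Machines

**Finite types.** Represent an $m$-element set by the projections of type $o\to\cdots\to o\to o$, with $m$ arguments. In particular, the Booleans $\mathsf{tt}=\lambda uv.u$ and $\mathsf{ff}=\lambda uv.v$ have type $\mathbb B=o\to o\to o$. Case analysis on $p$ is expressed by $\lambda\vec z.\,p\,(R_1\vec z)\cdots(R_m\vec z)$. By nesting it, every function of several arguments between such finite sets is definable at these types.

**Iterators.** Put $E_1=\underline2$ and $E_{k+1}=E_k\,\underline2$. Then $E_k=_\beta\underline{\mathrm{tow}(k)}$ and $|E_k|=O(k)$. By induction, $E_k$ can be given the type $(A\to A)\to A\to A$ for every $A$: to type $E_{k+1}$ at $A$, type $E_k$ at $A\to A$.

**Counters.** Let $N_k=\mathrm{tow}(k+1)$, and define the types $C_0=\mathbb B$ and $C_{k+1}=C_k\to\mathbb B$. Closed terms of type $C_k$ represent numbers below $N_k$ as follows. At $k=0$, terms β-equal to $\mathsf{ff}$ and $\mathsf{tt}$ represent $0$ and $1$. A term $u:C_{k+1}$ represents $r$ if, whenever $v:C_k$ represents $i$, the term $u\,v$ represents the $i$-th binary digit of $r$.

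Start from $\mathsf{zero}_0=\mathsf{ff}$, $\mathsf{succ}_0=\mathsf{not}$, and $\mathsf{eq}_0=\mathsf{iff}$, and define
$$\begin{aligned}
\mathsf{all}_k&=\lambda p.\,E_{k+1}\,\big(\lambda q\,i.\,\mathsf{and}\,(p\,i)\,(q\,(\mathsf{succ}_k\,i))\big)\,(\lambda i.\mathsf{tt})\,\mathsf{zero}_k,\\
\mathsf{below}_k&=\lambda p\,j.\,E_{k+1}\,\big(\lambda q\,i.\,\mathsf{or}\,(\mathsf{eq}_k\,i\,j)\,(\mathsf{and}\,(p\,i)\,(q\,(\mathsf{succ}_k\,i)))\big)\,(\lambda i.\mathsf{tt})\,\mathsf{zero}_k,\\
\mathsf{zero}_{k+1}&=\lambda i.\,\mathsf{ff},\\
\mathsf{succ}_{k+1}&=\lambda u\,j.\,\mathsf{xor}\,(u\,j)\,(\mathsf{below}_k\,u\,j),\\
\mathsf{eq}_{k+1}&=\lambda u\,v.\,\mathsf{all}_k\,(\lambda i.\,\mathsf{iff}\,(u\,i)\,(v\,i)).
\end{aligned}$$

Suppose that $\mathsf{zero}_k$, $\mathsf{succ}_k$, and $\mathsf{eq}_k$ implement zero, successor modulo $N_k$, and equality. Unfolding the $N_k$ iterations shows that $\mathsf{all}_k\,p$ is the conjunction of $p$ over all $i<N_k$, and that $\mathsf{below}_k\,p\,j$ is its conjunction over $i<j$. Thus $\mathsf{eq}_{k+1}$ compares all digits, and $\mathsf{succ}_{k+1}$ flips a digit exactly when all lower digits are $1$. By induction, the operations are correct for every $k$.

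**Proof of Proposition 5.1.** Fix a one-tape machine deciding $L$ in time $\mathrm{tow}(|x|^{O(1)})$. Choose $h$, polynomial in $|x|$, such that $N_h\ge2\tau+|x|+3$, where $\tau$ bounds the running time on $x$. The computation is then unchanged on a circular tape of $N_h$ cells.

Let $Q$ be the finite type of cell contents, where the scanned cell also holds the state. A fixed term $\delta:Q\to Q\to Q\to Q$ computes the next content of the middle one of three adjacent cells, and leaves halted configurations unchanged. Configurations have type $C_h\to Q$. The term
$$\mathsf{step}=\lambda c\,i.\;\delta\,(c\,i)\,(c\,(\mathsf{succ}_h\,i))\,(c\,(\mathsf{succ}_h(\mathsf{succ}_h\,i)))$$
performs one transition and rotates the tape by one cell.

The initial configuration $\mathsf{init}_x$ compares its argument with $\mathsf{succ}_h^{\,j}\,\mathsf{zero}_h$ for $j\le|x|$, and returns the corresponding content or a blank. Let $\mathsf{ok}:Q\to\mathbb B$ be false exactly on contents holding the rejecting state. Then
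$$\mathsf{all}_h\,\big(\lambda i.\,\mathsf{ok}\,(E_{h+1}\,\mathsf{step}\,\mathsf{init}_x\,i)\big)\,a\,b$$
has value $a$ if $x\in L$, and $b$ otherwise.

To obtain $M_x$, bind the $O(h)$ counter operations by nested β-redexes, in the order of their definitions, instead of expanding them. Each is used at a single type, and each occurrence of an $E_k$ is a separate copy. So $M_x$ is typable. Its size is $O(h^2+|x|^2)$. ∎

## C Narrowing

Let $M$ be a typable program and put $n=|M|+1\ge2$. The usual unification problem for typing $M$ has one arrow for each abstraction, one for each application, and one for $f$. Its most general solution thus contains at most $n$ distinct arrow types. Replace the remaining type variables by $o$. In the resulting typing, which we fix, all types and their subexpressions have order and arity at most $n$. Only such types are considered below.

### C.1 The Translation

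Use $S,T_j,U_j$ from Section 5, and let $\pi_1,\dots,\pi_n:S$ be the projections. For $j\ge1$, let $d_j=\lambda p\,r.\,a$, a dummy element of $T_j$. Define coercions $\mathsf{up}_j:U_j\to U_{j+1}$ and $\mathsf{down}_j:U_{j+1}\to U_j$ by
$$\begin{aligned}
\mathsf{up}_0&=\lambda u\,\theta.\,u\,a,&\mathsf{up}_{j+1}&=\lambda u\,\theta.\,u\,(\lambda p.\,\mathsf{down}_j\,(\theta\,p)),\\
\mathsf{down}_0&=\lambda u\,\theta.\,u\,d_1,&\mathsf{down}_{j+1}&=\lambda u\,\theta.\,u\,(\lambda p.\,\mathsf{up}_j\,(\theta\,p)).
\end{aligned}$$
The table operations $\mathsf{cons}:U_{n-1}\to T_n\to T_n$ and $\mathsf{tail}:T_n\to T_n$ are
$$\begin{aligned}
\mathsf{cons}&=\lambda v\,\theta\,p\,r.\;p\,(v\,r)\,(\theta\,\pi_1\,r)\cdots(\theta\,\pi_{n-1}\,r),\\
\mathsf{tail}&=\lambda\theta\,p\,r.\;p\,(\theta\,\pi_2\,r)\cdots(\theta\,\pi_n\,r)\,a.
\end{aligned}$$
Up to βη they satisfy, for $1\le i<n$,
$$\mathsf{cons}\,v\,\theta\,\pi_1=v,\qquad \mathsf{cons}\,v\,\theta\,\pi_{i+1}=\theta\,\pi_i,\qquad \mathsf{tail}\,\theta\,\pi_i=\theta\,\pi_{i+1}.$$

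Each subterm $P$ of $M$ is translated to a term $\widehat P:U_n$. A bound variable $x$ becomes a variable $\widehat x:U_n$, and
$$\begin{gathered}
\widehat a=\lambda\theta.\,a,\qquad \widehat b=\lambda\theta.\,b,\qquad \widehat f=\lambda\theta.\,f\,(\theta\,\pi_1\,d_{n-1}),\\
\widehat{P\,Q}=\lambda\theta.\;\widehat P\,\big(\mathsf{cons}\,(\mathsf{down}_{n-1}\,\widehat Q)\,\theta\big),\\
\widehat{\lambda x.P}=\lambda\theta.\;(\lambda\widehat x.\widehat P)\,\big(\mathsf{up}_{n-1}\,(\theta\,\pi_1)\big)\,(\mathsf{tail}\,\theta).
\end{gathered}$$
Let $W$ be $\widehat M\,d_n$, with the $2n$ coercions bound by nested β-redexes rather than expanded. The table operations have size $O(n^2)$, so $|W|=O(n^3)$. Every type in $W$ has $O(n^2)$ atoms. The construction takes polynomial time and does not use the typing of $M$.

### C.2 Correctness

Interpret $o$ as the set of terms $f^kc$, and arrow types as full function spaces. Interpret $a$ and $b$ as themselves, and $f$ as the map $v\mapsto f\,v$. Each program then denotes its value. We use the same notation for terms and their denotations.

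Let $A=A_1\to\cdots\to A_m\to o$ have order at most $j$. For elements $v$ of $A$ and $u$ of $U_j$, define $v\approx_j u$ to mean that
$$v\,v_1\cdots v_m=u\,\theta\quad\text{whenever}\quad v_i\approx_{j-1}\theta\,\pi_i\ \text{ for all }i\le m.$$
Here $\theta$ ranges over $T_j$ and $v_i$ over $A_i$. For $A=o$, the condition says that $u$ is constantly $v$.

**Lemma C.1 (Coercions).** *Let $A$ have order at most $j$. If $v\approx_j u$, then $v\approx_{j+1}\mathsf{up}_j\,u$. If $v\approx_{j+1}u$, then $v\approx_j\mathsf{down}_j\,u$.*

*Proof.* By induction on $j$. If $j=0$, then $A=o$, and both coercions send a constant function to a constant function with the same value.

Let $j>0$, so that each $A_i$ has order at most $j-1$. For the first claim, suppose that $v_i\approx_j\theta\,\pi_i$ for all $i$, and put $\theta'=\lambda p.\,\mathsf{down}_{j-1}(\theta\,p)$. By induction, $v_i\approx_{j-1}\theta'\pi_i$. Hence $v\,\vec v=u\,\theta'=\mathsf{up}_j\,u\,\theta$.

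For the second claim, suppose that $v_i\approx_{j-1}\theta\,\pi_i$ for all $i$, and put $\theta'=\lambda p.\,\mathsf{up}_{j-1}(\theta\,p)$. By induction, $v_i\approx_j\theta'\pi_i$. Hence $v\,\vec v=u\,\theta'=\mathsf{down}_j\,u\,\theta$. ∎

**Proof of Proposition 5.2.** We show that $P\approx_n\widehat P$ for each subterm $P$ of $M$, under all assignments such that $x\approx_n\widehat x$ for the variables bound above $P$. The proof is by induction on $P$.

- *Variables.* For bound variables this is the assumption. For $a$ and $b$ it is immediate. For $f$, the hypothesis $v_1\approx_{n-1}\theta\,\pi_1$ gives $\theta\,\pi_1\,d_{n-1}=v_1$, so $\widehat f\,\theta=f\,v_1$.
- *Application $P\,Q$.* The type of $Q$ has order at most $n-1$. The induction hypothesis and Lemma C.1 give $Q\approx_{n-1}\mathsf{down}_{n-1}\,\widehat Q$. Let $v_2,\dots,v_m$ be related to the first $m-1$ entries of $\theta$, where $m\le n$ is the arity of the type of $P$. Then $Q,v_2,\dots,v_m$ are related to the first $m$ entries of $\mathsf{cons}\,(\mathsf{down}_{n-1}\,\widehat Q)\,\theta$. The induction hypothesis for $P$ gives $P\,Q\,v_2\cdots v_m=\widehat{P\,Q}\,\theta$.
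- *Abstraction $\lambda x.P$.* Let $v_1,\dots,v_m$ be related to the first $m$ entries of $\theta$. Lemma C.1 gives $v_1\approx_n\mathsf{up}_{n-1}(\theta\,\pi_1)$, so we may assign these two elements to $x$ and $\widehat x$. The elements $v_2,\dots,v_m$ are related to the first $m-1$ entries of $\mathsf{tail}\,\theta$. The induction hypothesis for $P$ gives the required equation.

Since $M$ has type $o$, it follows that $M$ and $\widehat M\,d_n$ have the same denotation. So $M$ and $W$ have the same value. ∎

## D The Complexity Bounds

**Lemma D.1 (Growth).** *A term obtained from $t$ by $n$ successive complete developments has size at most $\mathrm{tow}(|t|+n)$.*

*Proof.* Let $t'$ be a complete development of a set of redexes of $t$. By induction on $t$, every branch of $t'$ has at most $|t|$ nodes. In the case of a contracted redex, use that the height of $P\{x:=Q\}$ is at most the sum of the heights of $P$ and $Q$. Hence $|t'|\le2^{|t|}$. Now iterate, starting from $|t|\le\mathrm{tow}(|t|)$. ∎

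**Proof of Theorem 6.1.** *Membership.* On an input of length $n$, first check that the runs are valid. By Theorem 3.2, each initial term reaches its normal form by at most $n$ complete developments. By Lemma D.1, all terms reachable in this way have size at most $B=\mathrm{tow}(2n)$. Each has at most $2^B$ sets of redexes. Exhaustive search finds and compares the two normal forms in time $2^{O(nB)}\le\mathrm{tow}(O(n))$.

*Hardness.* Let $L\in\mathsf{PTOW}$. Given $x$, compute $M_x$ by Proposition 5.1 and narrow it to a typed program $W$ by Proposition 5.2. By Proposition 4.4, the terms $t_0(W)$ and $t_1(W)$ are insulated and have polynomial size and width. By Theorem 4.10, runs from both can be computed in polynomial time. By Proposition 4.4 and Theorem 3.2, their results represent $\underline N$ and $\underline N$ if $x\in L$, and $\underline N$ and $\underline{N+1}$ otherwise.

Finally, TOWER consists of the problems decidable in time $\mathrm{tow}(e(n))$ for some elementary function $e$. It contains $\mathsf{PTOW}$. Each of its problems reduces to one in $\mathsf{PTOW}$ by lengthening the input to an elementary length. ∎

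**Proof of Corollary 6.2.** By the time hierarchy theorem, some $L\in\mathsf{PTOW}$ is not decidable in time $O(\mathrm{tow}(m+1))$ on inputs of length $m$. For some $c$ and all large $m$, the reduction above writes the terms, their runs, and the normal graphs in time $m^c$. With $\varepsilon=1/c$, an algorithm for either problem would decide $L$ in time $O(m^c+\mathrm{tow}(m))$, a contradiction. ∎

**Proof of Theorem 6.3.** The upper bound follows from Theorem 3.2 and Lemma D.1.

For the converse, the typable program $E_k\,f\,a$ has size $O(k)$ and value $f^{\mathrm{tow}(k)}a$. Narrow it to $W$ and put $u_k=t_0(W)$. Theorem 4.10 and Proposition 4.4 give the first two claims.

A β-step at most squares the size of a term. A reduction of length $\ell$ from $u_k$ to normal form therefore satisfies $|u_k|^{2^\ell}\ge\mathrm{tow}(k)$. Taking logarithms twice gives the third claim. ∎

**Proof of Theorem 6.4.** Write $\varphi$ using $\neg$, $\wedge$, and $\forall$, and translate formulas to terms of type $\mathbb B$:
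$$\begin{aligned}
x^*&=x,&(\psi\wedge\chi)^*&=\lambda uv.\,\psi^*\,(\chi^*\,u\,v)\,v,\\
(\neg\psi)^*&=\lambda uv.\,\psi^*\,v\,u,&(\forall x.\psi)^*&=\big(\lambda p\,u\,v.\,p\,\mathsf{tt}\,(p\,\mathsf{ff}\,u\,v)\,v\big)\,(\lambda x.\psi^*).
\end{aligned}$$
The typed program $W=\varphi^*a\,b$ has linear size and bounded width. Its value is $a$ if $\varphi$ is true, and $b$ otherwise. Runs from $t_0(W)$ and $t_1(W)$ thus give the reduction, and it remains to bound the numerals.

Say that a term has *delay* $j$ if it is βη-equal to $\lambda uv.s^ju$ or $\lambda uv.s^jv$. The terms $\mathsf{tt}^\circ$ and $\mathsf{ff}^\circ$ have delay $1$. A pad at type $\mathbb B$ adds $2$ to the delay, and
$$\langle p\rangle_{\mathbb B\to\mathbb B}\,R=_\beta\big\langle p\,\langle R\rangle_{\mathbb B}\big\rangle_{\mathbb B}.$$
So quantified variables receive arguments of delay $3$.

Let $D(\psi)$ be the largest delay of $(\psi^*)^\circ$ when its free Boolean variables are replaced by terms of delay $3$. By induction on $\psi$, this is well defined and
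$$\begin{aligned}
D(x)&=5,&D(\psi\wedge\chi)&\le D(\psi)+D(\chi)+1,\\
D(\neg\psi)&\le D(\psi)+1,&D(\forall x.\psi)&\le2\,(D(\psi)+2)+1.
\end{aligned}$$
Hence $D(\varphi)\le5\cdot2^q|\varphi|$. Since $W^\circ=(\varphi^*)^\circ\,(s\,a)\,(s\,b)$, both numerals are at most $D(\varphi)+2$.

The first consequence follows from the PSPACE-hardness of quantified Boolean formulas. For the second, apply the reduction to $\forall x_1\cdots\forall x_q.\neg\psi$, where $\psi$ is in conjunctive normal form. A comparison in time $N^{1-\varepsilon}n^{O(1)}$ would decide the satisfiability of $\psi$ in time $2^{(1-\varepsilon)q}|\psi|^{O(1)}$, contrary to the hypothesis. ∎
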